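\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\Flim}{F_{\mathrm{lim}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\title[Hodge-Tate limits of hyperk\"ahler manifolds]{Opposite filtrations and Hodge-Tate limits of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

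\begin{document}

\begin{abstract}
We give a short proof of a theorem of Soldatenkov: a maximally unipotent projective
degeneration of compact hyperk\"ahler manifolds has limit mixed Hodge structures of
Hodge-Tate type in every degree. Beyond the standard properties of limit mixed Hodge
structures, the proof needs only linear algebra and the symplectic form of one smooth fibre.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry singles out those degenerations of Calabi-Yau manifolds that are
as degenerate as possible. Deligne \cite{Del1} proposed to recognize them by the
property that the limit mixed Hodge structure is of Hodge-Tate type. For compact hyperk\"ahler
manifolds this property can be read off from the second cohomology. Soldatenkov \cite[Theorem 3.8]{So}
proved that if the logarithm $N$ of the monodromy of a projective degeneration satisfies $N^2\neq 0$
on $H^2$, then the limit mixed Hodge structure on every $H^k$ is of Hodge-Tate type.
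We give a simpler proof of this result, under the same hypotheses (Theorem \ref{thm_main}).

The proof in \cite{So} starts from the Lie algebra action of Looijenga-Lunts and Verbitsky \cite{LL}, \cite{Ve}.
It identifies the monodromy on $H^k$ with the help of arithmetic groups, embeds the cohomology into
that of a Kuga-Satake variety \cite{KSV}, and uses the description of degenerating Kuga-Satake varieties from \cite{SS}.
Green, Kim, Laza and Robles \cite[Section 4]{GKLR} later showed by a different method
that the period map and the monodromy on $H^2$ determine those on $H^k$; see also \cite{HLSY}, \cite{HM}.
These works still depend on the structure theory of the Looijenga-Lunts-Verbitsky algebra.

The closest work to ours is that of Harder \cite{Ha}. He observed that the Hodge-Tate property
follows from Hodge symmetry, once the limit of the symplectic form is known to satisfy a hard Lefschetz theorem.
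He obtained this Lefschetz theorem for \emph{good} degenerations, that is, for semistable ones
carrying a relative logarithmic 2-form which is non-degenerate also along the central fibre.
The last step of our proof is a version of his argument \cite[Section 2]{Ha}.

What we add is a way to get the Lefschetz theorem with no assumption on the central fibre.
For any projective degeneration, the graded algebra of the limit Hodge filtration is isomorphic to
the Dolbeault algebra of a nearby smooth fibre (Proposition \ref{prop_algebra}). The reason is that the two
filtrations involved are both opposite to a third one, which respects the cup product.
This third filtration is well known: it is used by Deligne \cite{Del1} in the Hodge-Tate case
and by Pearlstein \cite{Pe} in general. The resulting proof does not involve the Looijenga-Lunts-Verbitsky algebra,
the Kuga-Satake construction, the Beauville-Bogomolov-Fujiki form, Torelli theorems or semistable models.

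Section \ref{sec_prelim} states the standard facts that we use, and section \ref{sec_limit} contains the proof.
At the end we recover the known unipotency indices of the monodromy (Corollary \ref{cor_index}).

\section{Degenerations and their cohomology algebras}\label{sec_prelim}

In this section we fix the notation and collect the classical results on which the proof rests.

\subsection{Hyperk\"ahler manifolds}

A simple hyperk\"ahler manifold is a simply-connected compact K\"ahler manifold $X$
whose holomorphic 2-forms are the multiples of one symplectic form $\sigma$. We write $\dim_\bbC X = 2n$.
K\"ahler deformations of $X$ are again simple hyperk\"ahler \cite[\S 8]{Be}.

For $0\le p\le n$ the wedge product with $\sigma^{n-p}$ is an isomorphism of vector bundles
$\Omega^p_X\to\Omega^{2n-p}_X$. This is a pointwise statement: a symplectic basis makes the exterior
algebra a tensor product of $n$ copies of the $\frsl_2$-module $\Lambda^\bullet\bbC^2$, in such a way that
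$\sigma$ is the raising operator and $p$-forms have weight $p-n$.
Taking cohomology, we get the familiar isomorphisms (cf.\ \cite{Fu})
\begin{equation}\label{eqn_lefschetz}
\sigma^{n-p}\colon H^q(X,\Omega^p_X)\stackrel{\sim}{\longrightarrow} H^q(X,\Omega^{2n-p}_X),\qquad 0\le p\le n.
\end{equation}

\subsection{Mixed Hodge structures}\label{sec_mhs}

The Hodge numbers of a mixed Hodge structure (MHS) $(V,W,F)$ are
$h^{p,q} = \dim\gr_F^p\gr^W_{p+q}V_\bbC$. They satisfy $h^{p,q}=h^{q,p}$. The MHS is of
\emph{Hodge-Tate type} if $h^{p,q}=0$ whenever $p\neq q$.

Every MHS has a canonical bigrading $V_\bbC=\bigoplus I^{p,q}(V)$, the Deligne splitting, such that
$$
F^p = \bigoplus_{r\ge p,\ s\in\bbZ} I^{r,s}(V),\qquad W_{j,\bbC} = \bigoplus_{r+s\le j} I^{r,s}(V).
$$
In particular $\dim I^{p,q}(V)=h^{p,q}$. The splitting is preserved by morphisms of MHS and is compatible with tensor products.
See \cite[Theorem 2.13]{CKS}; the compatibility with tensor products follows from the uniqueness assertion of that theorem.

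\subsection{Degenerations}\label{sec_deg}

Let $\Delta$ be the unit disc and $\Delta^*=\Delta\setminus\{0\}$. By a \emph{projective degeneration}
we mean a flat projective morphism $\pi\colon\XX\to\Delta$ of complex spaces that is smooth over $\Delta^*$.
Its monodromy is quasi-unipotent \cite[Lemma 4.5]{Sch}. As usual, we make a base change $t\mapsto t^m$
after which the monodromy $\gamma$ is unipotent on all cohomology groups, and put $N=\log\gamma$.
A further base change only multiplies $N$ by a positive integer.

\begin{defn}
Let $X$ be a simple hyperk\"ahler manifold. We call $\pi$ a degeneration of $X$ if the fibres $\XX_t$, $t\neq 0$,
are deformation equivalent to $X$. Such a degeneration is maximally unipotent if $N^2\neq 0$ on the second cohomology.
\end{defn}

The rest of this subsection applies to any projective degeneration.
Pull the family back to the upper half-plane by $t=e^{2\pi iz}$. The cohomology algebras of all the fibres are then identified
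with one graded $\bbQ$-algebra $A=\bigoplus A^k$. Let $F_z$ be the Hodge filtration on $A_\bbC$
given by the fibre over $z$, so that $F_{z+1}=\gamma F_z$.

Recall that a nilpotent operator $N$ on a vector space defines an increasing filtration
\begin{equation}\label{eqn_weight}
M_j = \sum_{a,b\ge 0,\ a-b=j}\ker N^{a+1}\cap\mathrm{im}\, N^b,
\end{equation}
and that the filtration defined by $N\otimes 1+1\otimes N'$ is the tensor product of those defined
by $N$ and $N'$, see \cite[1.6.9]{Del2}. The weight filtration on $A^k$ is $W_jA^k=M_{j-k}A^k$.
The following is \cite[Theorems 4.9 and 6.16]{Sch}, applied to the primitive
parts of the cohomology with respect to a relatively ample class.

\begin{thm}[Schmid]\label{thm_schmid}
For each $k$, the filtrations $e^{-zN}F_z$ converge in the flag variety of $A^k_\bbC$ to a filtration $\Flim$
as $\mathrm{Im}\, z\to+\infty$. The triple $(A^k,W,\Flim)$ is a MHS, and $N$ is an endomorphism of it of type $(-1,-1)$.
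\end{thm}

This is the limit MHS. We put $I^{p,q}=\bigoplus_k I^{p,q}(A^k)$.
A filtration $G$ on an algebra is called \emph{multiplicative} if $G^p\cdot G^r\subset G^{p+r}$ for all $p,r$,
and similarly for increasing filtrations. The next lemma is standard.

\begin{lem}\label{lem_mult}
For every $z\in\bbC$ the operator $e^{zN}$ is an automorphism of the graded algebra $A_\bbC$.
Moreover, $I^{p,q}\cdot I^{r,s}\subset I^{p+r,q+s}$.
\end{lem}
\begin{proof}
The identity $e^{zN}(xy)=e^{zN}(x)\,e^{zN}(y)$ is polynomial in $z$. It holds for $z\in\bbZ$, because $\gamma$
preserves the cup product, and hence for all $z$. Differentiating at $z=0$, we see that the product
$A^k\otimes A^l\to A^{k+l}$ intertwines $N\otimes 1+1\otimes N$ with $N$. By (\ref{eqn_weight}) it preserves
the weight filtrations. The filtrations $F_z$ are multiplicative, hence so are the $e^{-zN}F_z$. Multiplicativity
is a closed condition, so $\Flim$ is multiplicative too. Thus the product is a morphism of MHS,
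and it respects the Deligne splittings.
\end{proof}

\section{The limit mixed Hodge structures are of Hodge-Tate type}\label{sec_limit}

We first compare the limit with a smooth fibre for an arbitrary projective degeneration.
The symplectic form enters only in section \ref{sec_main}.

\subsection{Opposite filtrations}

\begin{lem}\label{lem_opposite}
Let $B=\bigoplus_{p\in\bbZ} B_p$ be a finite-dimensional graded $\bbC$-algebra, and let $F^p=\bigoplus_{r\ge p}B_r$.
If a multiplicative filtration $G$ is sufficiently close to $F$ in the flag variety, then there is an isomorphism of
graded algebras $B\simeq\gr_G B$. If $B$ has a second grading for which all $B_p$ and $G^p$ are graded subspaces,
then the isomorphism preserves it.
\end{lem}
\begin{proof}
The increasing filtration $U_p=\bigoplus_{r\le p}B_r$ is multiplicative, and $B=F^p\oplus U_{p-1}$.
To be a complement of a fixed subspace is an open condition, so for $G$ close to $F$ we have
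$$B=G^p\oplus U_{p-1}\quad\mbox{for all } p.$$
Put $C_p=G^p\cap U_p$. Intersecting $B=G^p\oplus U_{p-1}$ with $U_p$, and $B=G^{p+1}\oplus U_p$ with $G^p$, we find
$$U_p=C_p\oplus U_{p-1},\qquad G^p=G^{p+1}\oplus C_p.$$
Hence both projections
$$B_p = U_p/U_{p-1}\longleftarrow C_p\longrightarrow G^p/G^{p+1}$$
are bijective. Since $G$ and $U$ are multiplicative, $C_p\cdot C_r\subset C_{p+r}$, and the projections
respect products. They also respect the second grading.
\end{proof}

We apply this to $B=A_\bbC$ with $B_p=\bigoplus_q I^{p,q}$, which is an algebra grading by Lemma \ref{lem_mult}.
Write $B^k_p=B_p\cap A^k_\bbC$.

\begin{prop}\label{prop_algebra}
Let $\pi\colon\XX\to\Delta$ be a projective degeneration. For all sufficiently small $t\neq 0$ there is an isomorphism
of algebras
$$A_\bbC\simeq\bigoplus_{p,q}H^q(\XX_t,\Omega^p_{\XX_t})$$
that maps $B^k_p$ onto $H^{k-p}(\XX_t,\Omega^p_{\XX_t})$.
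\end{prop}
\begin{proof}
The filtration $F$ of Lemma \ref{lem_opposite} is $\Flim$. Write $t=e^{2\pi iz}$.
The filtration $G=e^{-zN}F_z$ is multiplicative, and for small $t$ it is close to $\Flim$ by Theorem \ref{thm_schmid}.
Lemma \ref{lem_opposite} and the automorphism $e^{zN}$ give isomorphisms of bigraded algebras
$$A_\bbC\simeq\gr_G A_\bbC\simeq\gr_{F_z}A_\bbC.$$
By the Hodge decomposition, the last one is the Dolbeault algebra of $\XX_t$.
\end{proof}

\begin{rem}
For an arbitrary convergent family of multiplicative filtrations the graded algebra can change in the limit.
On $\bbC[x,y]/(x^2,y^2)$ take $G_s^1=\langle x+sy,xy\rangle$ and $G_s^2=\langle xy\rangle$.
The product $\gr^1\otimes\gr^1\to\gr^2$ is non-zero for $s\neq 0$ and zero for $s=0$.
In our situation this is prevented by the Deligne splitting, which splits $\Flim$ multiplicatively.
\end{rem}

\subsection{Main result}\label{sec_main}

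\begin{thm}\label{thm_main}
For every maximally unipotent projective degeneration of a simple hyperk\"ahler manifold $X$,
and for every $k$, the limit mixed Hodge structure on $H^k(X,\bbQ)$ is of Hodge-Tate type.
\end{thm}
\begin{proof}
Fix an isomorphism as in Proposition \ref{prop_algebra}. It shows that $B_p=0$ unless $0\le p\le 2n$, and that $B^2_2$
is a line, spanned by the element $\sigma$ that corresponds to the symplectic form of $\XX_t$.
By (\ref{eqn_lefschetz}), the multiplication maps
\begin{equation}\label{eqn_limit_lefschetz}
\sigma^{n-p}\colon B_p\longrightarrow B_{2n-p},\qquad 0\le p\le n,
\end{equation}
are bijective.

We claim that $\sigma\in I^{2,2}$. The summands $I^{p,q}(A^2)$ vanish unless $0\le p\le 2$, and by Hodge symmetry
they vanish unless $0\le q\le 2$. The operator $N^2$ has type $(-2,-2)$, so it kills all of them except possibly $I^{2,2}(A^2)$.
Since $N^2\neq 0$ on $A^2$, the subspace $I^{2,2}(A^2)$ of the line $B^2_2$ is non-zero. This proves the claim.

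Consequently, multiplication by $\sigma$ does not change the difference of the two indices of $I^{p,q}$.
The bijection (\ref{eqn_limit_lefschetz}) is therefore a direct sum of bijections
$$I^{p,\,p+d}\stackrel{\sim}{\longrightarrow}I^{2n-p,\,2n-p+d},\qquad d\in\bbZ.$$
It follows that each of the finite sets
$$S_d=\{p\in\bbZ \mid I^{p,\,p+d}\neq 0\}$$
is symmetric about $n$. On the other hand, Hodge symmetry gives $S_{-d}=S_d+d$.
If $S_d$ is non-empty, then $S_{-d}$ has mean value both $n$ and $n+d$, so $d=0$.
Thus $I^{p,q}=0$ for $p\neq q$.
\end{proof}

\begin{rem}
The equality $h^{2,0}=1$ was needed only to see that $\sigma\in I^{2,2}$, and this is automatic
if $A^2$ is of Hodge-Tate type. So for any projective degeneration whose smooth fibres are holomorphic symplectic,
irreducible or not, the Hodge-Tate property in degree two implies the same property in all degrees.
\end{rem}

\subsection{Unipotency indices}

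The \emph{level} of $H^k(X)$ is the largest value of $p-q$ such that $p+q=k$ and $h^{p,q}(X)\neq 0$.
The statements below are known, see \cite[Proposition 6.18]{KLSV}, \cite[Proposition 3.15]{So} and
\cite[Proposition 3.12]{HM}. They follow from Theorem \ref{thm_main} without any computation of highest weights.

\begin{cor}\label{cor_index}
In the setting of Theorem \ref{thm_main}, assume that $H^k(X,\bbQ)\neq 0$, and let $\nu_k$ be the largest
integer with $N^{\nu_k}\neq 0$ on $H^k(X,\bbQ)$. Then $\nu_k$ is the level of $H^k(X)$.
In particular, $\nu_{2m}=2m$ for $m\le n$. If $H^3(X,\bbQ)\neq 0$, then $\nu_{2m+1}=2m-1$ for $1\le m\le n-1$.
\end{cor}
\begin{proof}
By the definition of $W$, the number $\nu_k$ is the largest $j$ with $\gr^W_{k+j}A^k\neq 0$.
By Theorem \ref{thm_main} only even weights occur, and $\dim\gr^W_{2p}A^k=\dim B^k_p=h^{p,k-p}(X)$.
This proves the first assertion. Since $\sigma^m\neq 0$ for $m\le n$, the level of $H^{2m}(X)$ is $2m$.

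There are no non-zero holomorphic forms of odd degree on $X$ \cite[Proposition 3]{Be}. Hence the level of $H^{2m+1}(X)$
is at most $2m-1$, and $H^3(X,\bbQ)\neq 0$ implies $H^1(X,\Omega^2_X)\neq 0$.
By (\ref{eqn_lefschetz}), multiplication by $\sigma^{m-1}$ is injective on this space for $1\le m\le n-1$.
So $h^{2m,1}(X)\neq 0$, and the level is $2m-1$.
\end{proof}

\end{document}
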